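\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,stmaryrd}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\Pu}{\mathcal M}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fh}{\mathfrak h}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\lo}{\underline}
\newcommand{\up}{\overline}

\title{Lagrange Finite Element Approximations of Elliptic Equations in Non-divergence Form and Hamilton--Jacobi--Bellman--Isaacs Equations without the Cordes Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
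\maketitle

\begin{abstract}
We show that Galerkin's method with $C^0$ Lagrange elements of any degree $k\ge2$ becomes stable for all uniformly elliptic equations in non-divergence form, linear or fully nonlinear, after one linear term is added. This term is an artificial viscosity which is switched on gradually over a fixed number of mesh levels. It depends on the equation only through the bounds on the coefficients. The main result is a discrete Alexandrov--Bakelman--Pucci estimate, with a Hessian bound in $L^\sigma$ for a small $\sigma>0$. It holds for measurable coefficients, in every dimension, on non-convex Lipschitz polytopes and on graded meshes. Neither the Cordes condition nor a monotone stencil is used. For Hamilton--Jacobi--Bellman and Isaacs equations we deduce unique solvability of the discrete problem, a C\'ea-type estimate of order $k-1$, uniform convergence to viscosity solutions, and a globally convergent solver. The stabilization parameters are independent of the mesh size, but our proof does not give explicit values for them.
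\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected Lipschitz polytope, not necessarily convex. We consider finite element approximations of the linear problem
\begin{equation}\label{eq:lin}
A:D^2u+\bm b\cdot\nabla u-cu=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
and of the Isaacs equation
\begin{equation}\label{eq:isaacs}
F[u]:=\inf_\alpha\sup_\beta\big(A^{\alpha\beta}:D^2u+\bm b^{\alpha\beta}\cdot\nabla u-c^{\alpha\beta}u-f^{\alpha\beta}\big)=0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\end{equation}
The Hamilton--Jacobi--Bellman (HJB) equation is the case of a single $\alpha$. By \emph{coefficients} we always mean measurable functions, with $A$ symmetric, such that
\begin{equation}\label{eq:coef}
\lambda I\le A\le\Lambda I,\qquad|\bm b|\le b_0,\qquad0\le c\le b_0,
\end{equation}
where $0<\lambda\le\Lambda$ and $b_0\ge0$ are fixed.

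The theory of high-order Galerkin methods for these problems goes back to Smears and S\"uli \cite{SS13,SS14}. It has two hypotheses. The Cordes condition keeps a multiple of the operator close to the Laplacian, and the convexity of $\Omega$ gives the Miranda--Talenti estimate. Wu \cite{Wu} proved a discrete Miranda--Talenti identity for certain $C^0$ elements and obtained schemes with exactly the stability constant of the differential equation. The same hypotheses underlie the interior penalty, mixed and virtual element methods of \cite{NW,KS,GS,BCDN}. For $n\ge3$ the Cordes condition is a severe restriction. Linear equations with continuous $A$ can be treated by freezing coefficients \cite{FHN,Qiu}. The linearizations of \eqref{eq:isaacs}, however, are only measurable, and the HJB results of \cite{Qiu} again need a condition of Cordes type.

Without such a condition the natural stability estimate is that of Alexandrov, Bakelman and Pucci (ABP). Discrete versions are known for monotone schemes \cite{KT,NZ,SZ}. Monotone schemes converge to viscosity solutions \cite{BS}, but they use wide stencils and their order is at most two \cite{Ob}. Convergence has also been proved for filtered and narrow-stencil difference schemes \cite{FO,FL} and for a non-monotone quadratic scheme in one dimension \cite{BC}. The closest result to ours is due to Gallistl and Tran \cite{GT25}, who minimize the $L^n$ norm of the residual. Their global minimizers approximate smooth solutions with order $k-1$ in $L^\infty$. For nonlinear $F$ their functional is in general non-convex, and their convergence theorem assumes that the residual can be made arbitrarily small in $W^{2,n}(\Omega)$.

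The goal of this paper is to remove both hypotheses while keeping the Galerkin structure. Let $\T_0$ be any shape-regular mesh, let $\T_1,\T_2,\dots$ be its uniform refinements, and let $\Pi_i$ be Lagrange interpolation of degree $k\ge2$ on $\T_i$. Fix $\mu>0$ and integers $J,m\ge1$. We seek $u_h$ in the Lagrange space $V_h\subset H^1_0(\Omega)$ on $\T_{(J+1)m}$ such that
\begin{equation}\label{eq:intro}
(F[u_h],\psi)=\mu(\nabla u_h,\nabla\psi)+\frac\mu J\sum_{j=1}^J(\Delta_h\Pi_{jm}u_h,\psi)\qquad\forall\psi\in V_h,
\end{equation}
where second derivatives are taken elementwise. The right-hand side is linear and does not involve $F$. For suitable $\mu,J,m$, independent of the mesh size $h$, we prove the following. If $b_0>0$, we also require $h$ to be small.
\begin{enumerate}
\item A discrete ABP estimate and a discrete $W^{2,\sigma}$ estimate hold for all coefficients (Theorem~\ref{th:abp}).
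\item Problem \eqref{eq:intro} has exactly one solution, and a C\'ea-type estimate holds in a weighted norm which admits corner singularities. For smooth $u$ it gives
\[
\|u-u_h\|_{L^\infty(\Omega)}+\|D_h^2(u-u_h)\|_{L^\sigma(\Omega)}\le Ch^{k-1},
\]
which is the optimal order for the Hessian (Theorems~\ref{th:lin} and~\ref{th:nonlin}).
\item For continuous data, $u_h$ converges uniformly to the viscosity solution whenever \eqref{eq:isaacs} has a comparison principle (Theorem~\ref{th:visc}).
\item An iteration converges to $u_h$ from every initial guess, in a polynomial number of steps on quasi-uniform meshes (Theorem~\ref{th:solver}).
\end{enumerate}
A small exponent $\sigma$ is to be expected. It appears in Lin's estimate \cite{Lin} for the differential equation, and for $n=3$ even interior $W^{1,1}$ estimates fail \cite{LST}.

The proof is a method of continuity in which each step takes place on its own length scale. On the finest mesh, \eqref{eq:intro} behaves like an equation with matrix $A+\mu I$, a small perturbation of a multiple of the Laplacian. Each term of the sum removes $\varepsilon=\mu/J$ of the added viscosity on a much coarser mesh. A Harnack inequality absorbs this term at points where the solution is touched by a paraboloid. On still larger scales the new operator obeys the Krylov--Safonov theory, with constants that do not deteriorate from step to step. Each step violates the maximum principle, but only by $O(\varepsilon^{1+\beta})$ with $\beta>0$, so the total violation is small for large $J$.

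Several ingredients come from earlier work. Testing a non-divergence equation with Lagrange functions follows \cite{LP,FHN}. Viscosity acting only on fine scales is the idea of spectral and subgrid viscosity for first-order equations \cite{Tad,Gue}. A Laplacian which dominates below a given scale also occurs in \cite{CS,NZ}. We use compactness in the manner of Avellaneda and Lin \cite{AL}, and we adapt Mooney's argument for contact sets \cite{Mo}; see also \cite{Sa}.

Section~\ref{sec:pre} collects facts on elliptic equations and meshes. Section~\ref{sec:abp} proves the stability estimate, and Sections~\ref{sec:lin} and~\ref{sec:nonlin} apply it to \eqref{eq:lin} and \eqref{eq:isaacs}.

A constant is \emph{universal} if it depends only on $n,k,\lambda,\Lambda,b_0,\Omega$ and the shape regularity of $\T_0$. We write $X\lesssim Y$ for $X\le CY$, where $C$ is universal unless stated otherwise, and $X\approx Y$ if also $Y\lesssim X$. We put $n'=n/(n-1)$ and denote the polynomials of degree at most $k$ by $\mathcal P_k$.

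\section{Preliminaries}\label{sec:pre}

\subsection{Review of uniformly elliptic equations}
In \eqref{eq:isaacs} we let $\alpha,\beta$ range over countable sets and assume $\sup_{\alpha,\beta}|f^{\alpha\beta}|\in L^n(\Omega)$. By density this includes compact metric control sets with continuous dependence on the controls. If $v,w$ are piecewise in $W^{2,n}_{\rm loc}$, there are coefficients such that
\begin{equation}\label{eq:secant}
F[w]-F[v]=A:D_h^2(w-v)+\bm b\cdot\nabla(w-v)-c(w-v)\quad\text{a.e.}
\end{equation}
Indeed, the left-hand side lies between the pointwise minimum and maximum of the right-hand side under \eqref{eq:coef}. Both are attained by measurable coefficients, and we take a pointwise convex combination.

Let $\Pu^-(X)$ and $\Pu^+(X)$ be the minimum and maximum of $A:X$ over $\frac12I\le A\le(\Lambda/\lambda+\frac12)I$. Differential inequalities are meant in the viscosity sense \cite{CIL}. It suffices to test them with quadratic polynomials that touch strictly. We use the following results from \cite[Chapter~4]{CC}.

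\begin{theorem}[Krylov--Safonov]\label{th:KS}
There are universal $\sigma_0,\alpha_0>0$ with the following property. Let $w\ge0$ be bounded and lower semicontinuous, with $\Pu^-(D^2w)\le G$ in $B_1$ for a constant $G\ge0$. Then for $s<1$,
\[
\|w\|_{L^{\sigma_0}(B_s)}\le C_s\big(\inf_{B_s}w+G\big).
\]
If also $w$ is continuous and $\Pu^+(D^2w)\ge-G$, then
\[
\sup_{B_s}w\le C_s\big(\inf_{B_s}w+G\big),\qquad\|w\|_{C^{\alpha_0}(B_s)}\le C_s\big(\sup_{B_1}w+G\big).
\]
\end{theorem}
The first estimate, the weak Harnack inequality, is stated in \cite{CC} for continuous $w$. The general case follows by inf-convolution and monotone convergence.

In the next two lemmas, $\lo w\le\up w$ are bounded, $\lo w$ is lower semicontinuous and $\up w$ is upper semicontinuous. They will be the half-relaxed limits of a sequence $w_\iota$, that is, the $\liminf$ and $\limsup$ of $w_\iota(y)$ as $\iota\to\infty$ and $y\to x$.

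\begin{lemma}\label{lm:pair}
If $\Pu^-(D^2\lo w)\le G$, $\Pu^+(D^2\up w)\ge-G$ and $\lo w=\up w$ a.e.\ in an open set, then $\lo w=\up w$ everywhere in that set.
\end{lemma}
\begin{proof}
Fix $x$ and put $M_r=\sup_{B_r(x)}\up w$, $m_r=\inf_{B_r(x)}\lo w$ and $o_r=M_r-m_r$. The supersolutions $M_{2r}-\up w$ and $\lo w-m_{2r}$ add up to $o_{2r}$ a.e. The weak Harnack inequality gives $o_{2r}\le C(o_{2r}-o_r+r^2G)$. Hence $o_r\to0$.
\end{proof}

The domain has exterior cones of fixed size. Fix $c_0\in(0,1)$ such that $B_r(x)\setminus\up\Omega$ contains a ball of radius $c_0r$ whenever $x\in\partial\Omega$ and $r\le2\diam\Omega$, and such that for small $r$ this ball can be taken in the cone. On $\mathcal A=\{c_0/2\le|x|\le5\}$ define $\zeta(x)=\frac1{10}(c_0/(2|x|))^{s}$. For a large universal $s$ there is a universal $\delta_0>0$ such that
\begin{equation}\label{eq:barrier}
\begin{gathered}
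0<\zeta\le\tfrac1{10},\qquad\lambda\Pu^-(D^2\zeta)-2b_0\diam(\Omega)|\nabla\zeta|\ge4\delta_0\quad\text{in }\mathcal A,\\
\zeta(x)-\zeta(x')\ge\delta_0\quad\text{if }|x|\le2,\ |x'|\ge3.
\end{gathered}
\end{equation}

\begin{lemma}\label{lm:bdry}
Let $\lo w$ and $\up w$ be defined near $x_0$ and vanish in an open cone of the above aperture with vertex $x_0$. Suppose that, for some $C$, we have $\Pu^-(D^2q)\le C(1+|\nabla q(x)|)$ whenever $q\in\mathcal P_2$ touches $\lo w$ strictly from below at a point $x$ where
\begin{equation}\label{eq:ratio}
\lo w(x)<0,\qquad\up w(x)\le2|\lo w(x)|.
\end{equation}
Suppose the same for the pair $(-\up w,-\lo w)$. Then $\lo w(x_0)=\up w(x_0)=0$.
\end{lemma}
\begin{proof}
By semicontinuity $\lo w(x_0)\le0\le\up w(x_0)$. By symmetry we may assume $M:=-\lo w(x_0)\ge\up w(x_0)$. Suppose $M>0$. Take $B_{c_0r}(y)$ in the cone with $|y-x_0|\le r$. On $y+r\mathcal A$ both functions are bounded in modulus by $(1+o(1))M$ as $r\to0$. By \eqref{eq:barrier}, the minimum of $\lo w-M\zeta((\cdot-y)/r)$ over this annulus is attained at an interior point $x$, and $\lo w(x)\le-0.9M$. Thus \eqref{eq:ratio} holds. Testing with a slightly lowered Taylor polynomial of the barrier bounds $Mr^{-2}$ by a constant times $1+Mr^{-1}$. This is false for small $r$.
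\end{proof}

\subsection{Meshes}
Let $\T_0$ be a conforming shape-regular mesh of closed simplices, with $h_K=\diam K$ and $h=\max_{K\in\T_0}h_K$. Let $\T_i$ be its $i$-th uniform Freudenthal refinement, in which each edge is cut into $2^i$ parts. These meshes are nested, conforming and uniformly shape regular \cite{Bey}. For $K\in\T_i$ put $\omega_0(K)=K$, and let $\omega_{j+1}(K)$ be the union of the elements of $\T_i$ that meet $\omega_j(K)$.

Any two points of $\up\Omega$ are joined in $\up\Omega$ by a path of length comparable to their distance. The piecewise linear function equal to one at the vertices of $K$ and zero at all other vertices has gradient $\lesssim h_K^{-1}$. Hence disjoint elements satisfy $\dist(K,K')\gtrsim h_K$. Define on $\R^n$
\[
\fh(x)=\min_{K\in\T_0}\big(h_K+\dist(x,K)\big),\qquad d(x)=\dist(x,\R^n\setminus\Omega),\qquad\rho=d+\fh.
\]
Then $\fh$ is $1$-Lipschitz, and $h_K\approx2^{-i}\fh(x)$ for $x\in K\in\T_i$. Put $\rho_K=\max_K\rho$. We will use the following consequences, in which $x\in K\in\T_i$.
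\begin{itemize}
\item[(M1)] There is a universal $\gamma\ge2$ such that $\omega_1(K)$ has at most $\gamma$ elements $K'$, and these satisfy $h_{K'}\le\gamma h_K$ and $\rho_{K'}\le\gamma\rho_K$. In particular $\omega_j(K)\subset B_{\gamma^{j+1}h_K}(x)$. Also $\omega_1(K)$ contains all points of $\up\Omega$ within a universal multiple of $h_K$ from $x$.
\item[(M2)] For each $N$ there are $i(N)$ and $p(N)$ such that, if $i\ge i(N)$, every element meeting $B_{Nh_K}(x)$ lies in $\omega_{p(N)}(K)$.
\end{itemize}
Put $r_K=\gamma^2h_K$. We fix universal $i_0$ and $p\ge1$ such that, for $i\ge i_0$, we have $10r_K\le\fh(x)/2$ and every element meeting $B_{10r_K}(x)$ lies in $\omega_p(K)$.

\section{Finite element spaces and discrete ABP-type estimate}\label{sec:abp}

\subsection{Finite element spaces and stabilization}
For $k\ge2$ let
\[
V_i=\{v\in H^1_0(\Omega):v|_K\in\mathcal P_k\ \ \forall K\in\T_i\},\qquad V_h=V_\ell,\qquad\ell=(J+1)m.
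\]
We extend these functions by zero and put $W_h=V_h+\mathcal P_2$, a space of continuous functions on $\R^n$. For $w\in W_h$ and $\psi\in V_h$ define
\begin{align}
s_h(w,\psi)&=\mu(\nabla w,\nabla\psi)+\frac\mu J\sum_{j=1}^J(\Delta_h\Pi_{jm}w,\psi),\label{eq:s}\\
B_h(w,\psi)&=(A:D_h^2w+\bm b\cdot\nabla w-cw,\psi)-s_h(w,\psi).\label{eq:B}
\end{align}
Let $\mathcal F_0$ be the set of interior faces of $\T_0$, and let $\jump{\nabla z}=\nabla z^+\cdot\bm n^++\nabla z^-\cdot\bm n^-$. Integration by parts gives
\begin{equation}\label{eq:cons}
s_h(q,\psi)=0\quad\forall q\in\mathcal P_2,\qquad s_h(z,\psi)=\mu\sum_{e\in\mathcal F_0}\langle\jump{\nabla z},\psi\rangle_e\quad\forall z\in V_0.
\end{equation}

\begin{theorem}[Discrete ABP-type estimate]\label{th:abp}
Choose $\mu$, then $J$, then $m$ sufficiently large, each threshold depending only on universal quantities and the earlier choices. Then there are $h_0>0$ and $\sigma,\tau_0\in(0,\frac14)$ with the following property. If $b_0h\le h_0$ and $0<\tau\le\tau_0$, then for all coefficients
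\begin{equation}\label{eq:abp}
\|v\|_{L^\infty(\Omega)}+\|D_h^2v\|_{L^\sigma(\Omega)}\le C\sup_{0\ne\psi\in V_h}\frac{B_h(v,\psi)}{\|d^{\tau-1}\psi\|_{L^{n'}(\Omega)}}\qquad\forall v\in V_h.
\end{equation}
The numbers $h_0,\sigma,\tau_0,C$ depend only on universal quantities and $\mu,J,m$, and $C$ also on $\tau$.
\end{theorem}
In particular, if $B_h(v,\psi)=(f,\psi)$ for all $\psi\in V_h$, then $\|v\|_{L^\infty}\le C\|f\|_{L^n}$. The rest of this section proves the theorem.

\subsection{Two properties of discrete operators}
Until Section~\ref{sec:proof}, the mesh $\T_0$ and the finest level $\ell$ are arbitrary, with fixed shape regularity. A \emph{discrete operator} $L$ is a bilinear form on $W_h\times V_h$ together with an integer $i(L)\le\ell$, its \emph{level}. For $g\in L^\infty(\Omega)$ we write
\[
Lw\doteq g\qquad\text{if}\qquad L(w,\psi)=(g,\psi)\quad\forall\psi\in V_h.
\]
A linear map $E:W_h\to L^\infty(\Omega)$ is identified with the form $(Ew,\psi)$. The members of a family $\fL$ of discrete operators may belong to different meshes. When a ball of radius $r$ is rescaled to radius one, $g$ is multiplied by $r^2$.

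A \emph{blow-up sequence} consists of operators $L_\iota\in\fL$, functions $w_\iota=v_\iota+q_\iota\in V_h+\mathcal P_2$ with $L_\iota w_\iota\doteq g_\iota$, and balls $B_{r_\iota}(x_\iota)$ with
\[
x_\iota\in\up\Omega,\qquad r_\iota\le\fh(x_\iota)/2,\qquad2^{-i(L_\iota)}\fh(x_\iota)/r_\iota\to0.
\]
After rescaling these balls to $B_1$, and $\Omega$ to $\Omega_\iota$, we require that:
\begin{itemize}
\item the $w_\iota$ are uniformly bounded in $B_1$;
\item $g_--o(1)\le g_\iota\le g_++o(1)$ in $B_1\cap\Omega_\iota$, for some constants $g_-\le g_+$;
\item either $B_1\subset\Omega_\iota$ for all $\iota$, or the $q_\iota$ are uniformly bounded in $B_1$.
\end{itemize}
We always pass to a subsequence along which $\R^n\setminus\Omega_\iota$ converges in the sense of Kuratowski to a closed, possibly empty, set $Z$. Each point of $Z$ is the vertex of a cone of fixed size in $Z$, obtained as a limit of exterior cones.

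\begin{definition}
Let $\nu>0$ and $\kappa\ge0$. The family $\fL$ is \emph{$(\nu,\kappa)$-regular} if every blow-up sequence has a subsequence converging locally uniformly in $B_1$ to a function $w$ with
\begin{equation}\label{eq:reg}
\nu\Pu^-(D^2w)\le g_++\kappa(g_+-g_-),\qquad\nu\Pu^+(D^2w)\ge g_--\kappa(g_+-g_-)\qquad\text{in }B_1\setminus Z.
\end{equation}
\end{definition}

The second property concerns the mesh $\T_{i(L)}$ itself. For an element $K$ of this mesh and a set $U$, put
\[
g^*_{K,U}=\max_{j\ge0}\gamma^{-3j}\|g\|_{L^\infty(\omega_j(K)\cap U)}.
\]
We call $w=v+q\in V_h+\mathcal P_2$ \emph{admissible in the ball $U$ with bound $S$} if
\begin{equation}\label{eq:adm}
0\le w\le S\text{ in }U,\qquad\text{and either}\quad U\subset\Omega\quad\text{or}\quad S/10\le q\le S\text{ in }U.
\end{equation}

\begin{definition}
The family $\fL$ has the \emph{$\kappa$-touching property} if there is $C_T\ge1$ such that the following holds. Let $L\in\fL$, $x_0\in K\in\T_{i(L)}$ and $U=B_R(x_0)$. Let $w$ be admissible in $U$ with bound $S>0$, and let $w(x_0)=0$ and $Lw\doteq g$. Then:
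\begin{itemize}
\item[(T1)] For all $j\ge0$, \ $\sup_{\omega_j(K)\cap U}w\le C_T^{j+1}h_K^2\big(g^*_{K,U}+h_K^2R^{-4}S\big)$.
\item[(T2)] If $g_-\le g\le g_+$ in $\omega_p(K)$, $g^*_{K,U}\le|g_-|$ and
\begin{equation}\label{eq:window}
C_Th_K^2R^{-4}S\le|g_-|\le C_T^{-1}h_K^{-2}S,
\end{equation}
then $g_++\kappa(g_+-g_-)\ge0$.
\end{itemize}
\end{definition}
This property is invariant under rescaling. In both definitions, $\kappa$ measures the failure of the maximum principle.

\subsection{The Galerkin Laplacian}
Let $\Delta_G$ denote the form $-(\nabla w,\nabla\psi)$, with level $\ell$.

\begin{lemma}\label{lm:base}
The family of all $\Delta_G$ is $(1,0)$-regular.
\end{lemma}
\begin{proof}
Consider a blow-up sequence. In $B_1$ the finest mesh is quasi-uniform, of size $\delta\to0$. Let $v=w_\iota$ if $B_1\subset\Omega_\iota$ for all $\iota$, and $v=v_\iota$ otherwise. In both cases $\Delta_Gv\doteq g$ with $v$ and $g$ uniformly bounded in $B_1$. Let $o(x,r)$ be the root mean square deviation of $v$ from its mean over $B_r(x)$. We claim that there are universal $\theta\in(0,\frac18)$ and $C$ such that
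\begin{equation}\label{eq:camp}
o(x,\theta r)\le\tfrac12o(x,r)+Cr^2\|g\|_{L^\infty(B_r(x)\cap\Omega_\iota)}\qquad\text{if }B_r(x)\subset B_1,\ r\ge C\delta.
\end{equation}

If no $C$ works, then after another rescaling we have a sequence with $x=0$, $r=1$, $o(0,1)=1$, $o(0,\theta)>\frac12$, $\delta\to0$ and $g\to0$. If $B_{1/2}$ lies in the domain, subtract the mean from $v$. Otherwise $v$ vanishes on a fixed fraction of $B_1$. Either way $\|v\|_{L^2(B_1)}\lesssim1$. Let $\chi\in C_c^\infty(B_{1/2})$ equal one in $B_{1/4}$. We test the equation with $\Pi_\ell(\chi^2v)$ and use the identity $\|\nabla(\chi v)\|^2=(\nabla v,\nabla(\chi^2v))+\|v\nabla\chi\|^2$, the inverse inequality, and the superapproximation estimate \cite{DGS}
\[
\|\chi^2v-\Pi_\ell(\chi^2v)\|_{H^1(K)}\lesssim\delta\|\nabla(\chi v)\|_{L^2(K)}+\delta\|v\|_{L^2(K)}.
\]
This gives the Caccioppoli bound $\|v\|_{H^1(B_{1/4})}\lesssim1$.

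A subsequence converges in $L^2(B_{1/4})$ to an $H^1$ function which is harmonic off the limit $Z'$ of the complements. It vanishes on a cone at each point of $Z'\cap B_{1/4}$. It therefore vanishes at its Lebesgue points in $Z'$, and so quasi-everywhere on $Z'\cap B_{1/4}$. By the interior and boundary H\"older estimates under an exterior cone condition \cite[Sections~8.9--8.10]{GT}, a universal H\"older norm of the limit in $B_{1/8}$ is universally bounded. For a small universal $\theta$ this contradicts $o(0,\theta)>\frac12$.

Iterating \eqref{eq:camp}, and using the inverse inequality at radius $C\delta$, gives $|v(x)-v(y)|\le C_s(|x-y|+\delta)^{\alpha}$ in $B_s$ for some $\alpha>0$ and all $s<1$. Hence a subsequence of $w_\iota$ converges locally uniformly to some $w$. By the Caccioppoli bound it also converges weakly in $H^1_{\rm loc}$. Testing with interpolants of functions in $C_c^\infty(B_1\setminus Z)$ gives $g_-\le\Delta w\le g_+$ in $B_1\setminus Z$. This implies \eqref{eq:reg}.
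\end{proof}

\subsection{A small perturbation on a coarser mesh}
The next lemma is the main step. It is essential that the increase of $\kappa$ is superlinear in $\varepsilon$, with constants independent of the family.

\begin{lemma}\label{lm:pert}
There are universal $\varepsilon_*,\beta,C_1>0$ with the following property. Let $\fL$ be $(\nu,\kappa)$-regular with $\kappa\le\frac12$, and let $0<\varepsilon\le\varepsilon_*$. Consider all operators $L+E$, with level $i$, where $L\in\fL$, $i_0\le i\le i(L)-m_*$ and
\begin{equation}\label{eq:E}
\|Ew\|_{L^\infty(K)}\le\varepsilon\nu h_K^{-2}\|w\|_{L^\infty(K)}\qquad\forall K\in\T_i,\ w\in W_h.
\end{equation}
If $m_*=m_*(\fL,\varepsilon)$ is large enough, this family has the $\kappa'$-touching property with $\kappa'=\kappa+C_1\varepsilon^{1+\beta}$.
\end{lemma}
\begin{proof}
\emph{Step 1: a Harnack inequality for $L$.} We claim that there is a universal $C_H$ such that the following holds for large $m_*$. If $x\in K\in\T_i$, if $w$ is admissible in $B=B_{10r_K}(x)$, and if $Lw\doteq g$, then
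\begin{equation}\label{eq:harn}
\sup_{B_{r_K}(x)}w\le C_H\Big(\inf_{B_{r_K}(x)}w+\nu^{-1}r_K^2\|g\|_{L^\infty(B\cap\Omega)}\Big)+\varepsilon\sup_Bw.
\end{equation}
Otherwise take counterexamples with $i(L)-i\to\infty$, normalized so that $\sup_Bw=1$ and rescaled so that $B=B_{10}$. Along a subsequence $\nu^{-1}\|g\|_{L^\infty(B\cap\Omega)}$ converges to some $G\le1/C_H$. If $B\not\subset\Omega$, then $w=q$ at a point of $B$, so $1\le S\le10$ and $\frac1{10}\le q\le10$ in $B$. Thus a subsequence is a blow-up sequence. Its limit satisfies $0\le w\le1$, and $\Pu^-(D^2w)\le2G$ and $\Pu^+(D^2w)\ge-2G$ in $B_{10}\setminus Z$.

If $Z\cap B_4=\emptyset$, Theorem~\ref{th:KS} gives $\sup_{B_1}w\lesssim\inf_{B_1}w+G$. Otherwise $w\ge\frac1{10}$ on $Z\cap B_{10}$. Then $\min(w,\frac1{10})$ is a supersolution in all of $B_{10}$, and it equals $\frac1{10}$ on a subset of $B_5$ of measure $\gtrsim1$. The weak Harnack inequality gives $1\lesssim\inf_{B_1}w+G$. In both cases we have a contradiction once $C_H$ exceeds a universal constant.

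\emph{Step 2: proof of} (T1). Let $w,x_0,K,U,S$ be as in the definition, with $(L+E)w\doteq g$, so that $Lw\doteq g-Ew$. Put $a_j=\sup_{\omega_j(K)\cap U}w$ and $a_{-1}=0$. Let $I$ be the largest integer with $\gamma^{I+p+6}h_K\le R$.

Let $0\le j\le I$. Every element $K'\subset\omega_j(K)$ contains a point $x$ with $w(x)\le a_{j-1}$. The ball $B=B_{10r_{K'}}(x)$ and the patch $\omega_{j+p}(K)$ lie in $U$, and this patch contains all elements meeting $B$. By \eqref{eq:adm}, $\sup_Bw\le10a_{j+p}$. Hence \eqref{eq:harn}, \eqref{eq:E} and (M1) give
\[
a_j\le C_2\big(a_{j-1}+\varepsilon a_{j+p}+\gamma^{5j}\nu^{-1}h_K^2g^*_{K,U}\big),\qquad0\le j\le I,
\]
with $C_2$ universal. Put $\vartheta=\min\{\gamma^{-5},1/(4C_2)\}$. If $I\ge0$, then $X=\max_{0\le j\le I}\vartheta^ja_j$ satisfies
\[
X\le\tfrac14X+C_2\varepsilon\vartheta^{-p}(X+\vartheta^IS)+C_2\nu^{-1}h_K^2g^*_{K,U}.
\]
We require $C_2\varepsilon_*\vartheta^{-p}\le\frac14$ and absorb $X$. For $j\ge\max(I,0)$ we have $\vartheta^jS\lesssim(h_K/R)^4S$. Consequently, whatever the sign of $I$,
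\begin{equation}\label{eq:T1}
a_j\lesssim\vartheta^{-j}h_K^2\big(\nu^{-1}g^*_{K,U}+h_K^2R^{-4}S\big)\qquad\forall j\ge0.
\end{equation}

\emph{Step 3: proof of} (T2). Take $C_T$ large, depending only on $\nu$ and universal constants. Under the hypotheses of (T2), condition \eqref{eq:window} gives $h_K^2\le R^2/C_T$. So $U$ contains $\omega_p(K)$ and $B=B_{10r_K}(x_0)$. By \eqref{eq:T1} and \eqref{eq:window},
\[
\sup_{\omega_p(K)}w\lesssim\nu^{-1}h_K^2|g_-|\qquad\text{and}\qquad\sup_{\omega_p(K)}w<S/10.
\]
The second bound and \eqref{eq:adm} imply $B\subset\Omega$.

Suppose that $g_++\kappa'(g_+-g_-)<0$ along a sequence with $i(L)-i\to\infty$. Rescale $B$ to $B_{10}$ and normalize $g_-=-\nu$. Then $g_+=\nu(t-1)$ with $t\ge0$ and $(1+\kappa')t<1$, and we may assume that $t$ converges. Moreover $0\le w\lesssim1$ and $|Ew|\le e\nu$ in $B_{10}$, with $e\lesssim\varepsilon$. We apply regularity to $Lw\doteq g-Ew$. The limit satisfies $w\ge0$, $w(0)=0$, $\Pu^+(D^2w)\ge-C$ and, provided $\kappa'\le1$,
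\begin{equation}\label{eq:sign}
\Pu^-(D^2w)\le-1+(1+\kappa)t+2e\le-\tfrac12(\kappa'-\kappa)+2e.
\end{equation}
Theorem~\ref{th:KS} gives $\|w\|_{L^{\sigma_0}(B_3)}\lesssim\varepsilon$ and $\|w\|_{C^{\alpha_0}(B_3)}\lesssim1$. Hence $\sup_{B_2}w\lesssim\varepsilon^\beta$ for a universal $\beta>0$.

Since $\omega_1(K)\subset B_1$ and the convergence is locally uniform, \eqref{eq:E} now gives $|Ew|\lesssim\varepsilon^{1+\beta}\nu$ in $\omega_1(K)$ for all late terms of the sequence. By (M1), this patch contains a fixed ball about the origin. Applying regularity in that ball, we obtain \eqref{eq:sign} there with $e\lesssim\varepsilon^{1+\beta}$. The zero function touches $w$ from below at the origin, so $\kappa'-\kappa\le C\varepsilon^{1+\beta}$ with $C$ universal. We reach a contradiction by taking $C_1>C$, and $\varepsilon_*$ so small that $C_1\varepsilon_*^{1+\beta}\le\frac12$.
\end{proof}

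\subsection{From the touching property to regularity}
In this subsection $\fL$ has the $\kappa$-touching property. We also assume that each $L\in\fL$ is exact on quadratics, in the sense that
\begin{equation}\label{eq:exact}
Lq\doteq\tilde A:D^2q+\bm b\cdot\nabla q-cq\quad\forall q\in\mathcal P_2,\qquad\nu I\le\tilde A\le\nu\tfrac\Lambda\lambda I,\quad|\bm b|,|c|\le b_0.
\end{equation}
Constants in this subsection may depend on $C_T$ and $\nu$. The next two lemmas also apply in rescaled variables, since the radii that we rescale are bounded above.

\begin{lemma}\label{lm:limit}
Let $L_\iota\in\fL$, and suppose that the mesh size of $\T_{i(L_\iota)}$ tends to zero near a point $x$. Let $w_\iota\in W_h$ be uniformly bounded near $x$, and let $q\in\mathcal P_2$ touch $\lo w$ strictly from below at $x$. Assume either that a fixed neighborhood of $x$ lies in all the domains, or that $w_\iota\in V_h$ and \eqref{eq:ratio} holds. If $L_\iota(w_\iota-q)\doteq g_\iota$ with $G_--o(1)\le g_\iota\le G_++o(1)$ near $x$, then $G_++\kappa(G_+-G_-)\ge0$.
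\end{lemma}
\begin{proof}
For a small fixed $R$ and along a subsequence, there are $x_\iota\to x$ and $c_\iota\to0$ such that $w_\iota-q-c_\iota$ is nonnegative in $U=B_R(x_\iota)$ and vanishes at $x_\iota$. This function is admissible with a fixed bound $S$. In the second case we take $S=5|\lo w(x)|$, and $x_\iota$ lies in the domain because $w_\iota(x_\iota)<0$. By \eqref{eq:exact}, subtracting $c_\iota$ changes $g_\iota$ by $o(1)$.

If the conclusion fails, choose $g_-<G_-$ and $g_+>G_+$ with $g_++\kappa(g_+-g_-)<0$. Then $g_-<g_+<0$, and all hypotheses of (T2) hold for large $\iota$. This is a contradiction.
\end{proof}

A \emph{paraboloid of opening $t$} is an affine function minus $t|x|^2$. The next lemma is a version of Mooney's argument \cite{Mo} that stops at the mesh scale.

\begin{lemma}\label{lm:contact}
There are $i_1$ and $\sigma\in(0,\frac14)$ with the following property. Let $L\in\fL$ have level at least $i_1$, and let $D$ be $\Omega$ or a ball in $\Omega$. Let $D^+$ be the union of the elements $K\in\T_{i(L)}$ meeting $D$, and put $d_K=\sup_{K\cap D}\dist(\cdot,\partial D)$. Suppose that
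\[
|w|\le1\text{ in }D,\qquad Lw\doteq g,\qquad\sum_{K\subset D^+}(d_Kh_Kg^*_{K,D})^n\le1.
\]
For $t\ge1$, call $K$ \emph{good} if there is a paraboloid $P$ of opening $t$ such that $P\le w$ in $D$, $|\nabla P|\le3\sqrt t$ at some point of $K$, and $w-P\le Cth_K^2$ in $K\cap D$. Then the good elements cover $D$ up to a set of measure at most $C_D(t^{-2\sigma}+|D^+\setminus D|)$.
\end{lemma}
\begin{proof}
Write $g_K^*=g^*_{K,D}$. Let $G_t$ be the set of $z\in D$ with $\dist(z,\partial D)\ge t^{-1/2}$ at which some paraboloid $P$ of opening $t$ touches $w$ from below on $\up D$. These sets increase with $t$. For such $z$ and $P$, the bound $|w|\le1$ gives $|\nabla P(z)|\le3\sqrt t$, and hence $w-P\le6\max\{1,t|\cdot-z|^2\}$ in $D$. It follows that, if $z\in K$,
\begin{equation}\label{eq:flat}
0\le w-P\le C^{j+1}h_K^2(t+g_K^*)\quad\text{in }\omega_j(K)\cap D,\qquad j\ge0.
\end{equation}
Indeed, the preceding bound suffices outside $B_{t^{-1/2}}(z)$, and everywhere if $th_K^2\ge1$. In the remaining case we use (T1) with $R=t^{-1/2}$ and $S=6$, together with \eqref{eq:exact}. Also, the elements with $d_K\ge t^{-1/2}$ satisfy
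\begin{equation}\label{eq:bad}
\sum_K(h_Kg_K^*/t)^n\le t^{-n/2}.
\end{equation}
Thus the elements meeting $G_t$ are good, except for a set of measure $\lesssim t^{-n/2}$. It remains to estimate the union $U_t$ of the elements in $D^+$ that do not meet $G_t$.

Let $\Gamma$ be the convex envelope of $w+t|\cdot|^2$ on $\up D$. For $x\in D$ with $\dist(x,\partial D)\ge3t^{-1/2}$, choose $\xi\in\partial\Gamma(x)$ and put $y(x)=\xi+2tx$. Let $z(x)$ minimize $w(z)+2t|z|^2-y(x)\cdot z$ over $\up D$. Comparison with $z=x$ gives
\[
t|z(x)-x|^2\le w(x)+t|x|^2-\Gamma(x)\le2.
\]
So $z(x)\in G_{2t}$ and $\dist(z(x),\partial D)\ge t^{-1/2}$. For $x\in G_t$ the same construction gives $z(x)=x$. We claim that
\begin{equation}\label{eq:expand}
z(x),z(x')\in K\quad\Longrightarrow\quad|x-x'|\lesssim h_K(1+g_K^*/t).
\end{equation}
This is clear if $h_K\ge t^{-1/2}$. Otherwise $K\subset D$. The two paraboloids of opening $2t$ differ by an affine function with gradient $y(x)-y(x')$, so \eqref{eq:flat} gives $|y(x)-y(x')|\lesssim h_K(t+g_K^*)$. Since $\partial\Gamma$ is monotone, $|y(x)-y(x')|\ge2t|x-x'|$. This proves \eqref{eq:expand}.

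Let $N\ge2$ be a large constant. We sort the points $x\in U_t\cap D$ with $\dist(x,\partial D)\ge3t^{-1/2}$ according to an element $K\ni z(x)$.
\begin{itemize}
\item $g_K^*>t$. By \eqref{eq:bad} and \eqref{eq:expand}, these points have outer measure $\lesssim t^{-n/2}$.
\item $g_K^*\le t$ and $K\cap G_t=\emptyset$. Then $K\subset U_t\setminus U_{Nt}$ up to a null set. By \eqref{eq:expand}, these points have outer measure $\lesssim|U_t\setminus U_{Nt}|$.
\item $g_K^*\le t$ and $K$ contains some $x'\in G_t$, with paraboloid $P$. We show that any element $K'\ni x$ meets $G_{Nt}$, so that $x\in U_t\setminus U_{Nt}$. If $h_{K'}\ge t^{-1/2}$, then $K'\cap B_{t^{-1/2}}(x)$ contains a ball of radius $\approx t^{-1/2}$, with center $x''$, say. The minimum of $w+Nt|\cdot-x''|^2$ is attained in this ball. If $h_{K'}<t^{-1/2}$, let $x''$ be the barycenter of $K'$. By \eqref{eq:expand} and (M2), $K'\subset\omega_j(K)$ with $j$ bounded, provided $i_1$ is large. So $(w-P)(x'')\lesssim th_{K'}^2$ by \eqref{eq:flat}, and the minimum of $w-P+(N-1)t|\cdot-x''|^2$ is attained in $K'$.
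\end{itemize}
Adding the boundary strip, we obtain
\[
|U_t|\le C\big(|U_t|-|U_{Nt}|\big)+C_Dt^{-1/2}+|D^+\setminus D|.
\]
Iteration over $t=1,N,N^2,\dots$ completes the proof.
\end{proof}

\begin{lemma}\label{lm:reg}
If \eqref{eq:exact} holds with $\bm b=0$ and $c=0$, and if $\kappa\le\lambda/(2\Lambda)$, then $\fL$ is $(\nu,\kappa)$-regular.
\end{lemma}
\begin{proof}
Take a blow-up sequence. Pass to a subsequence along which the epigraphs and hypographs of $w_\iota$ converge in the sense of Kuratowski. Then $\lo w$ and $\up w$ do not change under further subsequences.

Let $q\in\mathcal P_2$ touch $\lo w$ strictly from below at a point of $B_1\setminus Z$. Let $M^-$ and $M^+$ be the minimum and maximum of $A:D^2q$ over $I\le A\le(\Lambda/\lambda)I$. Lemma~\ref{lm:limit} applies with $G_\pm=g_\pm-\nu M^\mp$ and gives
\[
g_++\kappa(g_+-g_-)\ge\nu\big(M^--\kappa(M^+-M^-)\big)\ge\nu\Pu^-(D^2q),
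\]
because $\kappa(\Lambda/\lambda-1)\le\frac12$. So $\lo w$ satisfies the first inequality of \eqref{eq:reg}. By symmetry, $\up w$ satisfies the second.

Let $D\Subset B_1\setminus Z$ be a ball and fix $t$. We apply Lemma~\ref{lm:contact} to a fixed small multiple of $\pm w_\iota$. For all $x\in D$ outside a set of measure $C_Dt^{-2\sigma}+o(1)$, we get
\[
|w_\iota(y)-w_\iota(x)|\le C_t|y-x|+o(1)\qquad\forall y\in D.
\]
If this holds at $x$ for infinitely many $\iota$, then $\lo w(x)=\up w(x)$. By Fatou's lemma, the remaining points have measure at most $C_Dt^{-2\sigma}$. Letting $t\to\infty$ and using Lemma~\ref{lm:pair}, we find $\lo w=\up w$ in $B_1\setminus Z$.

If $Z\cap B_1\ne\emptyset$, we may assume that $q_\iota$ converges. The functions $v_\iota$ are then bounded in $B_1$ and have bounded right-hand sides there. By Lemma~\ref{lm:limit}, their half-relaxed limits satisfy the hypotheses of Lemma~\ref{lm:bdry}, so they vanish on $Z\cap B_1$. Hence $\lo w=\up w$ in all of $B_1$, which means that $w_\iota$ converges locally uniformly.
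\end{proof}

\subsection{Proof of Theorem~\ref{th:abp}}\label{sec:proof}
Let $\kappa_0\le\lambda/(2\Lambda)$ be a small universal number, fixed in Step~2.

\emph{Step 1: choice of the parameters.} Fix $\varepsilon_0\le\varepsilon_*$ with $C_1\varepsilon_0^{1+\beta}\le\kappa_0/2$. Let $m_0$ be the number $m_*$ of Lemma~\ref{lm:pert} for $\varepsilon_0$ and the family $\{\Delta_G\}$. By the inverse inequality, $E=\mu^{-1}A:D_h^2$ satisfies \eqref{eq:E} with $\varepsilon=\varepsilon_0$ and $\nu=1$ on $\T_{\ell-m_0}$, once $\mu$ is large. We apply Lemmas~\ref{lm:pert} and~\ref{lm:reg} and multiply by $\mu$. This shows that the family $\fL_J$ of all operators
\[
\mu\Delta_G+A:D_h^2,\qquad\text{with level }\ell-m_0\ge i_0,
\]
is $(\lambda+\mu,\kappa_0/2)$-regular.

Next, for $K\in\T_i$,
\[
\Big\|\frac\mu J\Delta_h\Pi_iw\Big\|_{L^\infty(K)}\le\frac{\varepsilon\lambda}2h_K^{-2}\|w\|_{L^\infty(K)},\qquad\varepsilon=\frac{C\mu}J,
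\]
with $C$ universal. Choose $J$ so large that $\varepsilon\le\varepsilon_*$ and
\[
JC_1\varepsilon^{1+\beta}=C_1(C\mu)^{1+\beta}J^{-\beta}\le\kappa_0/2.
\]
For $j=J,\dots,2$, let $\fL_{j-1}$ consist of the operators $L-\frac\mu J\Delta_h\Pi_i$, with level $i$, where $L\in\fL_j$ and $i_0\le i\le i(L)-m_*(\fL_j,\varepsilon)$. The members of $\fL_j$ satisfy \eqref{eq:exact} without lower-order terms, with
\[
\tilde A=A+\frac{j\mu}JI,\qquad\nu=\nu_j:=\lambda+\frac{j\mu}J.
\]
By downward induction, Lemmas~\ref{lm:pert} and~\ref{lm:reg} show that $\fL_j$ is $(\nu_j,\kappa_j)$-regular, where $\kappa_j=\kappa_0/2+(J-j)C_1\varepsilon^{1+\beta}$ for $1\le j\le J$. A last application of Lemma~\ref{lm:pert}, to $\fL_1$, gives a family $\fL_0$ with the $\kappa_0$-touching property. None of these families depends on $m$.

Take $m\ge i_0+m_0+\max_jm_*(\fL_j,\varepsilon)$. By the inverse inequality, the map
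\[
Ew=-\frac\mu J\Delta_h\Pi_mw+\bm b\cdot\nabla w-cw
\]
satisfies \eqref{eq:E} on $\T_m$ if $b_0h\le h_0$, for a small $h_0$ depending on $\mu,J,m$. Then $L=B_h$ belongs to $\fL_0$, with level $m$. By \eqref{eq:cons}, it satisfies \eqref{eq:exact} with $\tilde A=A$ and $\nu=\lambda$. Since $C_T$ is independent of $m$, we may assume that $m$ is large compared with $C_T$ and that $m\ge i_1$.

\emph{Step 2: the maximum norm.} Let $0\ne v\in V_h$ and $Lv\doteq g$. Write $g_K^*=g^*_{K,\Omega}$ for $K\in\T_m$. We prove
\begin{equation}\label{eq:wabp}
\|\rho^{-\tau}v\|_{L^\infty(\Omega)}^n\le C\sum_{K\in\T_m}(\rho_K^{1-\tau}h_Kg_K^*)^n.
\end{equation}
Let $\eta>0$ be a small universal number, and choose $\tau_0$ with $15^{\tau_0}\le1+\eta$. Let $\rho^{-\tau}|v|$ be maximal at $x^*$. We may assume $M:=-v(x^*)>0$, and we put $r=\rho(x^*)\le2\diam\Omega$. There is an exterior ball $B_{c_0r}(y)$ with $|y-x^*|\le2r$. On the annulus $y+r\mathcal A$ we have $\rho\le15r$, and so $|v|\le(1+\eta)M$.

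For $|\xi|\le\eta M/r$, choose the constant so that
\[
\Phi_\xi(x)=M\zeta\Big(\frac{x-y}r\Big)+\xi\cdot(x-x^*)+\text{const}
\]
touches $v$ from below on this annulus, at a point $x_0$. We have $\Phi_\xi(x^*)\le-M$ and $\Phi_\xi(x_0)\ge-(1+\eta)M$. For small $\eta$, \eqref{eq:barrier} therefore gives $-1.3M\le\Phi_\xi\le-0.8M$ on the annulus, and $\Phi_\xi<-(1+\eta)M$ where $|x-y|\ge3r$. Hence
\[
x_0\in\Omega,\qquad c_0r\le|x_0-y|\le3r,\qquad\rho(x_0)\ge0.8^{1/\tau}r,
\]
the last bound by the choice of $x^*$. Let $x_0\in K\in\T_m$. Then $h_K\lesssim2^{-m}r$.

Let $q$ be the quadratic Taylor polynomial of $\Phi_\xi$ at $x_0$ minus $\eta Mr^{-2}|x-x_0|^2$. Let $U=B_R(x_0)$, where $R/r$ is a universal number much smaller than $\eta$. In $U$ we have $q\le\Phi_\xi\le v$ and $-2M\le q\le-M/2$. By \eqref{eq:barrier} and $c\ge0$,
\[
2\delta_0Mr^{-2}\le g_q:=A:D^2q+\bm b\cdot\nabla q-cq\le C_3Mr^{-2}\qquad\text{in }U\cap\Omega,
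\]
with $C_3$ universal. We fix $\kappa_0<\delta_0/C_3$. The function $w=v-q$ is admissible in $U$ with bound $5M$, it vanishes at $x_0$, and $Lw\doteq g-g_q$.

Suppose that $g_K^*\le\gamma^{-3p}\delta_0Mr^{-2}$. Then (T2) applies with $g_+=-\delta_0Mr^{-2}$ and $g_-=-(C_3+\delta_0)Mr^{-2}$; condition \eqref{eq:window} holds because $m$ is large. It gives $\kappa_0C_3\ge\delta_0$, which is false. Therefore $g_K^*\gtrsim Mr^{-2}$, and (T1) yields
\[
0\le v-\Phi_\xi\le w\le Ch_K^2g_K^*\qquad\text{in }K.
\]
Two slopes $\xi$ whose contact points lie in the same $K$ thus differ by at most $Ch_Kg_K^*$. The slopes fill a ball of radius $\eta M/r$, so
\[
(M/r)^n\le C\sum_{K:\ \rho_K\ge0.8^{1/\tau}r}(h_Kg_K^*)^n.
\]
Multiplying by $r^{n(1-\tau)}$ gives \eqref{eq:wabp}.

\emph{Step 3: conclusion.} From now on constants may depend on $\mu,J,m,\tau$. First,
\begin{equation}\label{eq:weights}
\|d^{\tau-1}\psi\|_{L^{n'}}\approx\|\rho^{\tau-1}\psi\|_{L^{n'}}\qquad\forall\psi\in V_h.
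\end{equation}
Indeed, $d\le\rho$, and $d\approx\rho$ except where $d\ll\fh$. At such a point $x\in K\in\T_0$, the boundary condition and the inverse inequality give $|\psi(x)|\lesssim d(x)h_K^{-1}\|\psi\|_{L^\infty(\omega_1(K))}$. Hence $d^{\tau-1}|\psi(x)|\lesssim h_K^{\tau-1}\|\psi\|_{L^\infty(\omega_1(K))}$, and another inverse inequality proves \eqref{eq:weights}.

Let $N$ be the supremum in \eqref{eq:abp}. By \eqref{eq:weights} and the Hahn--Banach theorem, there is $f$ with $\|\rho^{1-\tau}f\|_{L^n}\lesssim N$ and $B_h(v,\psi)=(f,\psi)$ for all $\psi\in V_h$. Let $g$ be the elementwise $L^2$ projection of $f$ onto $\mathcal P_k$ on $\T_\ell$. Then $Lv\doteq g$, and $h_K\|g\|_{L^\infty(K)}\lesssim\|f\|_{L^n(K)}$ for $K\in\T_m$. By (M1),
\[
\sum_K(\rho_K^{1-\tau}h_Kg_K^*)^n\le\sum_{j\ge0}\gamma^{j+2nj-3nj}\sum_K\big(\rho_K^{1-\tau}h_K\|g\|_{L^\infty(K)}\big)^n\lesssim N^n.
\]
Now \eqref{eq:wabp} gives $\|v\|_{L^\infty}\lesssim N$.

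We may therefore apply Lemma~\ref{lm:contact} with $D=\Omega$ to $w=v/(CN)$. On a good element, the inverse inequality for $w-P$ gives $|D_h^2w|\lesssim t$. Hence $|\{|D_h^2w|>Ct\}|\lesssim t^{-2\sigma}$ for $t\ge1$, and so $\|D_h^2v\|_{L^\sigma}\lesssim N$. \qed

\section{Applications to the linear elliptic equations in non-divergence form}\label{sec:lin}
In this section and the next, the parameters and the mesh satisfy the hypotheses of Theorem~\ref{th:abp}. Constants may depend on $\mu,J,m,\tau$.

\subsection{Numerical scheme}
For $f\in L^n(\Omega)$, the approximation of \eqref{eq:lin} is the function $u_h\in V_h$ with
\begin{equation}\label{eq:linh}
B_h(u_h,\psi)=(f,\psi)\qquad\forall\psi\in V_h.
\end{equation}
This is a square linear system, and the number of nonzero entries in each row is bounded independently of $h$. By \eqref{eq:abp} it has a unique solution.

\subsection{Error estimate}
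A \emph{strong solution} is a function $u\in C(\up\Omega)\cap W^{2,n}_{\rm loc}(\Omega)$ that vanishes on $\partial\Omega$ and satisfies the equation a.e. Its best approximation error is
\begin{multline*}
\mathcal E(u)=\inf_{z\in V_0}\Big\{\|u-z\|_{L^\infty}+\big\|d^{1-\tau}\big(|\nabla(u-z)|+|D_h^2(u-z)|\big)\big\|_{L^n}\\
+\Big(\sum_{e\in\mathcal F_0}h_e^{1-n}\|\rho^{1-\tau}\jump{\nabla z}\|_{L^n(e)}^n\Big)^{1/n}\Big\},
\end{multline*}
where $h_e=\diam e$. Note that $\dim V_h\lesssim\#\T_0$.

\begin{theorem}\label{th:lin}
If $u$ is a strong solution of \eqref{eq:lin}, then
\begin{equation}\label{eq:cea}
\|u-u_h\|_{L^\infty(\Omega)}+\|D_h^2(u-u_h)\|_{L^\sigma(\Omega)}\lesssim\mathcal E(u).
\end{equation}
If moreover $u\in W^{2,n}(\Omega)$ and $u|_K\in W^{s,n}(K)$ for all $K\in\T_0$, with an integer $2\le s\le k+1$, then
\begin{equation}\label{eq:rate}
\mathcal E(u)\lesssim\Big(\sum_{K\in\T_0}h_K^{(s-2)n}|u|_{W^{s,n}(K)}^n\Big)^{1/n}.
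\end{equation}
\end{theorem}
\begin{proof}
For $z\in V_0$ and $\psi\in V_h$, \eqref{eq:cons} gives
\[
B_h(z-u_h,\psi)=\big(A:D_h^2(z-u)+\bm b\cdot\nabla(z-u)-c(z-u),\psi\big)-\mu\sum_{e\in\mathcal F_0}\langle\jump{\nabla z},\psi\rangle_e.
\]
We use H\"older's inequality and the discrete trace inequality $\|\psi\|_{L^{n'}(e)}\lesssim h_e^{-1/n'}\|\psi\|_{L^{n'}(K)}$, where $e\subset K\in\T_0$. They bound the right-hand side by a constant times $\|d^{\tau-1}\psi\|_{L^{n'}}$ times the expression minimized in $\mathcal E(u)$. Theorem~\ref{th:abp} then bounds $z-u_h$. Since $\sigma<\frac14$, H\"older's inequality also gives $\|D_h^2(u-z)\|_{L^\sigma}\lesssim\|d^{1-\tau}D_h^2(u-z)\|_{L^n}$. The quasi-triangle inequality proves \eqref{eq:cea}.

For \eqref{eq:rate}, take $z=\Pi_0u$, bound the weights by a constant, and use the standard interpolation and trace estimates. These apply because $W^{2,n}\subset C^0$ and $\nabla u$ has no jumps.
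\end{proof}

\begin{remark}\label{rk:corner}
The weight allows for re-entrant corners. Let $n=2$, let $r$ be the distance to the corners, and suppose that $|D^ju|\le Cr^{a-j}$ for $j\le k+1$, with any $a\in(0,1)$. Take $\tau<a$ and $0<\theta<(a-\tau)/(k-1)$. Use a graded mesh with $O(N)$ elements and $h_K\approx N^{-1/2}\bar r_K^{1-\theta}$, where $\bar r_K=\max_Kr$. The choice $z=\Pi_0u$ gives
\[
\mathcal E(u)^2\le C\sum_K(h_K/\bar r_K)^{2k}\bar r_K^{2(a-\tau)}\le CN^{-(k-1)}.
\]
So the full order is retained, although $u$ need not belong to $H^2(\Omega)$.
\end{remark}

\section{Applications to the Hamilton--Jacobi--Bellman and Isaacs equations}\label{sec:nonlin}

\subsection{Numerical scheme}
Define $\langle M_h[w],\psi\rangle=(F[w],\psi)-s_h(w,\psi)$. The scheme \eqref{eq:intro} asks for $u_h\in V_h$ with
\begin{equation}\label{eq:nonlinh}
\langle M_h[u_h],\psi\rangle=0\qquad\forall\psi\in V_h.
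\end{equation}
Only values of $F$ are needed. By \eqref{eq:secant}, for any $v,w\in W_h$ there are coefficients such that
\begin{equation}\label{eq:secanth}
\langle M_h[w]-M_h[v],\psi\rangle=B_h(w-v,\psi)\qquad\forall\psi\in V_h.
\end{equation}
Together with Theorem~\ref{th:abp}, this identity replaces the strong monotonicity used under the Cordes condition.

\subsection{Error estimate}
\begin{theorem}\label{th:nonlin}
Problem \eqref{eq:nonlinh} has exactly one solution, and
\[
\|u_h\|_{L^\infty(\Omega)}+\|D_h^2u_h\|_{L^\sigma(\Omega)}\lesssim\|F[0]\|_{L^n(\Omega)}.
\]
If $u$ is a strong solution of \eqref{eq:isaacs}, then the conclusions of Theorem~\ref{th:lin} and Remark~\ref{rk:corner} hold.
\end{theorem}
\begin{proof}
By \eqref{eq:secanth} and \eqref{eq:abp}, the map $M_h:V_h\to V_h^*$ is continuous, injective and proper. Its range is open by invariance of domain and closed by properness. So $M_h$ is bijective. The a priori bound follows from \eqref{eq:secanth} with $w=u_h$ and $v=0$.

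For $z\in V_0$ and suitable coefficients,
\[
B_h(z-u_h,\psi)=(F[z]-F[u],\psi)-\mu\sum_{e\in\mathcal F_0}\langle\jump{\nabla z},\psi\rangle_e.
\]
We bound $F[z]-F[u]$ by \eqref{eq:secant} and conclude as in Theorem~\ref{th:lin}.
\end{proof}

\subsection{Convergence to the viscosity solution}
We now drop the assumption that a strong solution exists.

\begin{theorem}\label{th:visc}
Let the data in \eqref{eq:isaacs} be uniformly bounded and equicontinuous on $\up\Omega$. Keep $\mu,J,m$ fixed, and let $h\to0$ along uniformly shape-regular meshes. Then the half-relaxed limits $\up u$ and $\lo u$ of $u_h$ are, respectively, a viscosity subsolution and a viscosity supersolution of $F=0$ in $\Omega$, and both vanish at every point of $\partial\Omega$. If the comparison principle holds for \eqref{eq:isaacs}, then $u_h$ converges uniformly on $\up\Omega$ to its viscosity solution.
\end{theorem}
Comparison holds, for example, if $A^{\alpha\beta}$ and $\bm b^{\alpha\beta}$ are uniformly Lipschitz; see \cite{IL} and \cite[Section~5.C]{CIL}.

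\begin{proof}
The functions $u_h$, extended by zero, are uniformly bounded by Theorem~\ref{th:nonlin}. Let $q\in\mathcal P_2$ touch $\lo u$ strictly from below at $x$. Assume either that $x\in\Omega$ or that \eqref{eq:ratio} holds for $(\lo u,\up u)$. By \eqref{eq:secanth} and \eqref{eq:cons}, we have $L(u_h-q)\doteq-F[q]$, where $L=B_h$ for some coefficients. These operators have the touching property by Step~1 of Section~\ref{sec:proof}. Since $F[q]$ is continuous, Lemma~\ref{lm:limit} applies with $G_\pm=-F[q](x)\pm\eta$ for every $\eta>0$. Letting $\eta\to0$ gives $F[q](x)\le0$.

Thus $\lo u$ is a supersolution in $\Omega$. The same argument, applied to $q-u_h$, gives $F[q](x)\ge0$ at the corresponding contact points of $\up u$. By \eqref{eq:coef}, these inequalities imply the hypotheses of Lemma~\ref{lm:bdry}. Hence $\lo u=\up u=0$ on $\partial\Omega$. Comparison then gives $\up u\le\lo u$, so the two limits agree and the convergence is uniform.
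\end{proof}

\subsection{A globally convergent iteration}
Equip $V_h$ with the $L^2$ norm, and let $G(v)\in V_h$ represent $M_h[v]$. Let $\mathcal B$ be the set of linear maps on $V_h$ that represent $B_h$ for some coefficients. This set is convex, since $B_h$ is affine in $(A,\bm b,c)$. By \eqref{eq:abp}, the singular values of all $T\in\mathcal B$ lie in a common interval $[s_-,s_+]$ with $s_->0$. Put $\varkappa=s_+/s_-$. If $\T_0$ is quasi-uniform, inverse inequalities allow $s_+\lesssim h^{-2}$ and $s_-\gtrsim h^{n/2-1}$, so that $\varkappa\lesssim h^{-1-n/2}$.

The following iteration adapts the search for descent directions in nonsmooth optimization \cite{Go,Zh}. Start from any $v\in V_h$ and $T\in\mathcal B$, and repeat these steps.
\begin{enumerate}
\item Put $y=T^*G(v)$ and $v'=v-y/(2s_+^2)$.
\item Use \eqref{eq:secant} to form $T'\in\mathcal B$ with $G(v')-G(v)=T'(v'-v)$, and put $y'=T'^*G(v)$.
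\item If $(y',y)\ge\frac12\|y\|^2$, replace $v$ by $v'$. Otherwise replace $T$ by $T+(T'-T)/(8\varkappa^2)$.
\end{enumerate}

\begin{theorem}\label{th:solver}
For $0<\epsilon<\frac12$, the residual $\|G(v)\|$ is reduced by the factor $\epsilon$ within $C\varkappa^4\log(2\varkappa)\log(1/\epsilon)$ iterations, where $C$ is an absolute constant. Moreover $\|v-u_h\|\le\|G(v)\|/s_-$.
\end{theorem}
\begin{proof}
Both $\|y\|$ and $\|y'\|$ lie between $s_-\|G(v)\|$ and $s_+\|G(v)\|$. If $v$ is updated, then
\[
\|G(v')\|^2=\|G(v)\|^2-\frac{(y',y)}{s_+^2}+\frac{\|T'y\|^2}{4s_+^4}\le\Big(1-\frac1{4\varkappa^2}\Big)\|G(v)\|^2.
\]
Otherwise $T$ stays in $\mathcal B$, and with $t=1/(8\varkappa^2)$ the next $y$ satisfies
\[
\|y+t(y'-y)\|^2\le(1-t+4t^2\varkappa^2)\|y\|^2=(1-t/2)\|y\|^2.
\]
This can happen at most $32\varkappa^2\log\varkappa$ times in succession, which gives the iteration count. The last claim follows from \eqref{eq:secanth}.
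\end{proof}

\begin{remark}
The thresholds in Theorem~\ref{th:abp} come in part from compactness. The ratio $\dim V_h/\#\T_0$ that the proof requires is independent of $h$ but very large, and we have not tested which smaller parameters work in practice. All integrals are assumed to be exact. We claim no rate for viscosity solutions that are not strong solutions.
\end{remark}

\end{document}
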